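\documentclass{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\F{\mathbb F}
\def\bS{\mathbb S}
\def\bP{\mathbb P}
\def\bM{\mathbb M}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\oD{\overline{\cD}}
\def\gm{\mathbin{\#}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\co{\operatorname{co}}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}
\title{Geodesically Convex Free Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
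The positive definite matrices carry a Riemannian metric whose midpoints are geometric means, and many matrix inequalities that are not convex are geodesically convex. The main result of this article classifies the dimension-free ones. A free semialgebraic set in positive definite variables $x$ and self-adjoint variables $y$ is geodesically convex at every matrix size if and only if it is the solution set of a single Kalman--Yakubovich--Popov inequality in $x$, $x^{-1}$ and $y$. It is then the image, under a geometric mean, of the solution set of a linear matrix inequality. When there are no $x$ variables this is the Helton--McCullough theorem. The proof rests on a separation theorem for arbitrary open or closed geodesically convex free sets. It also follows that geodesically convex free functions are real analytic, and that a globally defined quasi-convex free function is either nowhere positive, or a nonnegative combination of the $x_j$ and $x_j^{-1}$ plus a convex quadratic in $y$.
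\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be $\R$ or $\mathbb C$. Write $\bS_n$ for the self-adjoint $n\times n$ matrices over $\F$ and $\bP_n$ for the positive definite ones. In the affine invariant metric on $\bP_n$, the geodesic from $P$ to $Q$ is
\[
 P\gm_t Q=P^{1/2}(P^{-1/2}QP^{-1/2})^tP^{1/2},\qquad 0\le t\le1.
\]
Its midpoint $P\gm Q$ is the \df{geometric mean}.

Fix integers $g,h\ge0$ and $k\ge1$, and let
\[
 \bM(n)=\bP_{kn}^g\times\bS_{kn}^h,\qquad \bM=(\bM(n))_{n\ge1}.
\]
Each coordinate of a point $\omega=(X,Y)\in\bM(n)$ acts on $\F^k\otimes\F^n$, and so is a $k\times k$ array of $n\times n$ blocks. Direct sums and unitary conjugations are formed in the factor $\F^n$. The usual free setting is $k=1$; larger $k$ accommodates inequalities with matrix data. The geodesics of $\bM(n)$ are the curves
\[
 \gamma(t)=\big(X\gm_tX',\ (1-t)Y+tY'\big),
\]
computed coordinate by coordinate.

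A sequence $\cD$ of sets $\cD(n)\subset\bM(n)$ is a \df{free set} if it is closed under direct sums, unitary conjugation and passage to direct summands. It is open, closed or \df{g-convex} if each $\cD(n)$ is respectively open, closed or geodesically convex in $\bM(n)$. A nonempty open g-convex free set is a \df{g-convex domain}.

Let $J=\{\pm1,\dots,\pm g\}$ and put $X_{-j}=X_j^{-1}$. A \df{free polynomial} will mean a polynomial in $\eta=(2g+h)k^2$ noncommuting letters, evaluated at the blocks of the matrices $X_j$ ($j\in J$) and $Y_i$. Suppose $p$ is a $\delta\times\delta$ matrix of free polynomials which is invertible at a given point $o\in\bM(1)$. The \df{free semialgebraic set} $\cD_p$ has as its $n$-th level the component of $o\otimes I_n$ in
\[
 \{\omega\in\bM(n):\det p(\omega)\ne0\}.
\]
If $p$ is self-adjoint and $p(o)\succ0$, this is a component of $\{p\succ0\}$. Rational inequalities are covered as well: for the Schur complement $p_{11}-p_{12}p_{22}^{-1}p_{21}$, use $p\oplus p_{22}$.

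Given multiplicities $m_j\ge0$ for $j\in J\cup\{0\}$, let
\[
 D(X)=\bigoplus_{j\in J}I_{m_j}\otimes X_j .
\]
A \df{KYP pencil} is an expression
\begin{equation}\label{eq:kyp}
 K(X,Y)=\begin{pmatrix}A^*D(X)+D(X)A&D(X)B+C^*\\ B^*D(X)+C&L(Y)\end{pmatrix}.
\end{equation}
Here $A,B,C$ are arbitrary constant matrices of the appropriate sizes, identified as usual with $A\otimes I_n$, $B\otimes I_n$, $C\otimes I_n$, and
\[
 L(Y)=L_0\otimes I_n+\sum_{i,a,b}L_{i,ab}\otimes(Y_i)_{ab},\qquad L_0^*=L_0,\quad L_{i,ab}^*=L_{i,ba},
\]
has $m_0\times m_0$ coefficients. The \df{size} of $K$ is $m_0+k\sum_{j\in J}m_j$. The matrix \eqref{eq:kyp} is the one in the Kalman--Yakubovich--Popov lemma of systems theory \cite{BEFB}, with storage matrix $D(X)$. Our main result can now be stated.

\begin{theorem}\label{thm:main}
The free semialgebraic set $\cD_p$ is g-convex if and only if there is a KYP pencil $K$ such that
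\[
 \cD_p=\{(X,Y):K(X,Y)\succ0\}.
\]
If $p$ has degree at most $d$ and $\nu=\delta(1+\eta+\dots+\eta^d)$, then $K$ can be chosen of size $\sigma\le(1+2gk^2)\nu^2$.

Further, in this case there is a linear matrix inequality $\cL(P,Q,Y)\succ0$ of size $2\sigma+2gk$, in $g+g+h$ matrix variables, such that
\begin{equation}\label{eq:lift}
 \cD_p=\{(P\gm Q^{-1},Y):\cL(P,Q,Y)\succ0\}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:lift}, minimizing a linear function of $Y$ over $\cD_p(n)$ is a semidefinite program. The set $\cD_p$ itself need not be convex, even after some of the variables are inverted. For example, the g-convex set
\[
 \tfrac12X_2\prec X_1\prec2X_2,\qquad \tfrac12X_2^{-1}\prec X_1\prec2X_2^{-1}
\]
is invariant under inversion of either variable. Its closure contains $(2,1)$ and $(1,2)$, but not $(\frac32,\frac32)$.
\end{remark}

The main step in the proof is a separation theorem which needs no algebraic hypothesis.

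\begin{theorem}\label{thm:sep}
Suppose $\cD$ is a nonempty g-convex free set which is open or closed. If $\tau\in\bM(n)\setminus\cD(n)$, then there is a KYP pencil $K$ of size at most $(1+2gk^2)n$ such that $K\succ0$ on $\cD$ and $K(\tau)\not\succ0$. Conversely, $\{K\succ0\}$ is g-convex for every KYP pencil $K$.
\end{theorem}

\subsection{Related results and remarks}
A guiding question in free semialgebraic geometry, coming from systems engineering \cite{HMPV}, is whether dimension-free matrix inequalities can have a useful convexity property without reducing to linear matrix inequalities (LMIs). For ordinary convexity they cannot. This is the theorem of Helton and McCullough \cite{HM}, refined in \cite{Kr,HKMV}, and it is the case $g=0$ of Theorem \ref{thm:main}. Likewise, the case $g=0$ of Theorem \ref{thm:sep} is the Effros--Winkler theorem \cite{EW}. Balasubramanian and McCullough \cite{BM} showed that quasi-convex polynomials give nothing new either; see \cite{DHM,V} for later results in that direction.

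Geodesic convexity is another major source of hidden convexity in matrix optimization \cite{SH,BFG}, and it does produce nonconvex sets. The literature offers rules for constructing geodesically convex functions \cite{SH,Ha,CDW}, and horoballs as partial substitutes for half-spaces \cite{FMPV}. We know of no earlier classification or separation theorem for g-convex free sets. The theory of $\Gamma$-convexity \cite{JKMMP,Pas} uses arbitrary pencils in a prescribed list of functions. An arbitrary pencil in $x$ and $x^{-1}$, such as $x_1+x_2-1$, need not define a g-convex set, so the special form \eqref{eq:kyp} is essential here.

In the applications that motivate \cite{BM}, an inequality $q(a,x,y)\succ0$ also contains known parameters $a$. Suppose its solution set is geodesically convex for every parameter in a class closed under direct sums. Substituting a parameter of size $k$ turns $q$ into a matrix of free polynomials in the sense above. Thus Theorem \ref{thm:main} converts each feasible instance into an LMI whose size, for fixed $q$, is polynomial in $k$. This is an existence statement; we do not give an algorithm for the coefficients. Nor do our results concern scalar functions such as log-determinants.

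There are companion results for functions, for which we take $k=1$. A \df{free function} on a g-convex domain $\cD$ is a sequence of continuous maps $f:\cD(n)\to\bS_n$ which respects direct sums and unitary conjugation. It is \df{g-convex} if
\[
 f(\gamma(t))\preceq(1-t)f(\gamma(0))+tf(\gamma(1))
\]
along all geodesics in $\cD$. It is \df{rational} if $f=c\,p^{-1}e$, where $p$ is a matrix of free polynomials invertible on $\cD$, $c$ is a constant row and $e$ is a constant column. Every rational expression defined throughout $\cD$ has this form \cite{HMS}.

Given a KYP pencil with $m_0\ge1$, split off its last row and column and set
\begin{equation}\label{eq:butterfly}
 K=\begin{pmatrix}K_1&\Lambda\\ \Lambda^*&-\ell\end{pmatrix},\qquad b=\ell+\Lambda^*K_1^{-1}\Lambda .
\end{equation}
The block $K_1$ may be empty. If $K_1\succ0$ on $\cD$, then we call $b$ a \df{butterfly} on $\cD$, borrowing the term from \cite{HMV}. An example on $\{X\succ I\}$ is
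\[
 2(1+x)^{-1}=\begin{pmatrix}1&x^{-1}\end{pmatrix}
 \begin{pmatrix}x&x^{-1}\\x^{-1}&x^{-1}\end{pmatrix}^{-1}\begin{pmatrix}1\\x^{-1}\end{pmatrix}.
\]

\begin{theorem}\label{thm:fun}
A free function $f$ on a g-convex domain $\cD$ is g-convex if and only if, for each finite subset of $\cD$, there is a butterfly $b\preceq f$ on $\cD$ which agrees with $f$ on that subset. In this case
\begin{enumerate}[(i)]
 \item $f$ is real analytic on each $\cD(n)$;
 \item if $f$ is rational, then $f$ is itself a butterfly.
\end{enumerate}
\end{theorem}

Following \cite{BM}, call a free function $f$ on $\bM$ \df{quasi-convex} if, for each $n$ and $R\in\bP_n$, the set $\{\omega\in\bM(n):f(\omega)\prec R\}$ is geodesically convex.

\begin{theorem}\label{thm:quasi}
A free function $f$ on $\bM$ is quasi-convex if and only if either $f\preceq0$ everywhere, or
\begin{equation}\label{eq:quad}
 f(x,y)=\sum_{j=1}^g(\alpha_jx_j+\alpha_{-j}x_j^{-1})+\ell(y)+\sum_is_i(y)^*s_i(y)
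\end{equation}
with $\alpha_{\pm j}\ge0$ and finitely many affine linear polynomials $\ell=\ell^*$ and $s_i$.
\end{theorem}

For $g=0$, the two items of Theorem \ref{thm:fun} go back to \cite{PT} and \cite{HMV} respectively. The use of supporting pencils to write operator concave functions as Schur complements is due to P\'alfia \cite{Pal}. For $g=0$ and polynomial $f$, Theorem \ref{thm:quasi} combined with the sum of squares theorem \cite{H,M} is the dichotomy of \cite{BM}. For convex entire functions see \cite{HPTV}.

\subsection{Reader's guide}
Section \ref{sec:comp} shows that g-convex free sets are closed under a nonlinear compression, and deduces that they are closed under a two-sided Schur complement. Section \ref{sec:kyp} develops the properties of KYP pencils. Theorem \ref{thm:sep} is proved in Section \ref{sec:sep} and Theorem \ref{thm:main} in Section \ref{sec:sums}. Functions are treated in Section \ref{sec:fun}.

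\section{Geometric Compressions}\label{sec:comp}
We use the following standard facts; see \cite{A} or \cite[Chapter 4]{B}. The mean $P\gm Q$ is the unique positive definite solution $R$ of $RP^{-1}R=Q$. It is symmetric in $P$ and $Q$, and it commutes with inversion, direct sums and unitary conjugation. Also $(sP)\gm(tQ)=\sqrt{st}\,(P\gm Q)$. Finally, for positive definite $P,Q,P',Q'$ and rectangular $S$,
\begin{equation}\label{eq:transformer}
 S^*PS\preceq P',\quad S^*QS\preceq Q'\quad\Longrightarrow\quad S^*(P\gm Q)S\preceq P'\gm Q'.
\end{equation}

An open set $\cO\subset\bM(n)$ which is closed under midpoints is geodesically convex, because the same is true in $\R$. Such a set is the interior of its closure. Indeed, if $\cO$ is dense in a ball centered at $\tau$, then so is its image under the geodesic reflection at $\tau$. These two open sets meet, and so $\tau$ is the midpoint of two points of $\cO$.

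An operator $V:\F^n\to\F^N$ will be identified with $I\otimes V$. If $V$ is an isometry, then the \df{geometric compression} of $\omega=(X,Y)\in\bM(N)$ is
\[
 \omega_V=(X_V,V^*YV),\qquad (X_V)_j=(V^*X_j^{-1}V)^{-1}\gm(V^*X_jV).
\]
This formula holds for all $j\in J$, since the mean commutes with inversion. The usual inequality between a compression and a Schur complement, together with \eqref{eq:transformer}, gives
\begin{equation}\label{eq:sandwich}
 (V^*X_j^{-1}V)^{-1}\preceq(X_V)_j\preceq V^*X_jV .
\end{equation}

\begin{lemma}\label{lem:comp}
A g-convex free set $\cD$ and its closure $\oD$ are closed under geometric compressions. In particular, if $\cD$ is nonempty, then so is every $\cD(n)$.
\end{lemma}

\begin{proof}
Let $\omega\in\cD$ and let $\Sigma=2VV^*-I$. The midpoint $(W,U)$ of $\omega$ and $\Sigma\omega\Sigma$ lies in $\cD$. It commutes with $\Sigma$, by the symmetry of the means. Hence the direct summand $(V^*WV,V^*UV)$ lies in $\cD$, and $V^*UV=V^*YV$. Compressing $W_jX_j^{-1}W_j=\Sigma X_j\Sigma$ gives
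\[
 (V^*W_jV)(V^*X_j^{-1}V)(V^*W_jV)=V^*X_jV,
\]
so $V^*WV=X_V$. The claim about $\oD$ follows by continuity. For the last statement, compress to $n=1$ and take direct sums.
\end{proof}

\begin{lemma}\label{lem:words}
Let $\omega\in\bM(N)$ and let $V$ be the inclusion of a subspace $M\subset\F^N$. If $w(\omega)u\in M$ for all words $w$ of length at most $d$, then $w(\omega_V)u=w(\omega)u$ for all these words.
\end{lemma}

\begin{proof}
By induction it suffices to treat $d=1$. Let $e\in\F^k$ and $u'=e\otimes u$. Both $u'$ and $X_ju'$ lie in $\F^k\otimes M$. Hence the two outer operators in \eqref{eq:sandwich} both send $u'$ to $X_ju'$, and therefore so does the middle one. Evidently $V^*Y_iVu'=Y_iu'$ as well.
\end{proof}

For the rest of this section $\cD$ is a g-convex domain. It need not be invariant under congruence by a positive definite matrix $G$. The next lemma says that the congruences by $G$ and $G^{-1}$ can nevertheless be averaged.

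\begin{lemma}\label{lem:rescale}
Let $(X,Y)\in\oD(N)$ and $G\in\bP_N$. Define $(\hat X,\hat Y)\in\bM(N)$ by
\[
 \hat X_j=(GX_jG)\gm(G^{-1}X_jG^{-1}),\qquad G^2\hat Y_i+\hat Y_iG^2=2GY_iG .
\]
Then $(\hat X,\hat Y)\in\oD(N)$.
\end{lemma}

\begin{proof}
The function
\[
 \Psi(W,U)=\sum_{j=1}^g\tr\big(\hat X_j^{-1}W_j+\hat X_jW_j^{-1}\big)+\sum_{i=1}^h\tr\big((U_i-\hat Y_i)^2\big)
\]
has compact sublevel sets in $\bM(N)$. Let $(W,U)$ minimize it on $\oD(N)$. For small $s\ge0$, let $(W(s),U(s))\in\oD(N)$ be the geometric compression of $(W,U)\oplus(X,Y)$ by the isometry
\[
 \begin{pmatrix}R_s\\ \sqrt s\,G\end{pmatrix},\qquad R_s=(I-sG^2)^{1/2}.
\]
This curve is smooth in $s$ and starts at $(W,U)$. We differentiate each summand of $\Psi$ along it at $s=0$, suppressing the indices $j$ and $i$.

Put $P=GXG$ and $Q=GX^{-1}G$, so that $P=\hat XQ\hat X$. Differentiating
\[
 W(s)\,(R_sW^{-1}R_s+sQ)\,W(s)=R_sWR_s+sP,
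\]
we find that the terms coming from $R_s$ cancel, and $2\dot W=\hat XQ\hat X-WQW$. With $S=\hat X^{-1/2}W\hat X^{-1/2}$, the derivative of the corresponding summand is
\begin{align*}
 \tr\big[(\hat X^{-1}-W^{-1}\hat XW^{-1})\dot W\big]
 &=\tfrac12\tr\big[Q\,(2\hat X-\hat XW^{-1}\hat XW^{-1}\hat X-W\hat X^{-1}W)\big]\\
 &=-\tfrac12\tr\big[Q\,\hat X^{1/2}(S-S^{-1})^2\hat X^{1/2}\big].
\end{align*}
Similarly $2\dot U=G^2(\hat Y-U)+(\hat Y-U)G^2$, and the corresponding summand has derivative $-2\tr[G^2(U-\hat Y)^2]$.

All these derivatives are nonpositive, and by minimality their sum is nonnegative. So each of them vanishes. Since $Q$ and $G$ are positive definite, $(W,U)=(\hat X,\hat Y)$.
\end{proof}

\begin{proposition}\label{prop:subquotient}
Let $(X,Y)\in\oD(N)$, let $\F^N=M_+\oplus M\oplus M_-$ be an orthogonal decomposition, and let $V$ be the inclusion of $M$. Suppose $W$ is a $g$-tuple of positive definite operators on $\F^k\otimes M$ with the following property: for each $j\in J$ and $u\in\F^k\otimes M$ there is a $u_+\in\F^k\otimes M_+$ such that
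\[
 X_j(u+u_+)-W_ju\in\F^k\otimes M_- .
\]
Then $(W,V^*YV)\in\oD$.
\end{proposition}

\begin{proof}
Fix $j\in J$ and $u$. The hypothesis for $-j$ and the vector $W_ju$ yields a $u_-\in\F^k\otimes M_-$ such that $X_j(u+u_-)-W_ju\in\F^k\otimes M_+$. Both $u_+$ and $u_-$ may be chosen to depend linearly on $u$. In the notation $\|v\|_P^2=\langle Pv,v\rangle$,
\[
 \|u+u_+\|_{X_j}=\|u\|_{W_j}=\|u+u_-\|_{X_j}.
\]

Apply Lemma \ref{lem:rescale} with $G=tI\oplus I\oplus t^{-1}I$. The formula for $\hat X_j$ remains true for negative $j$, and \eqref{eq:transformer} gives
\[
 \|v\|_{\hat X_j}^2\le\|Gv\|_{X_j}\|G^{-1}v\|_{X_j}
\]
for every vector $v$. Use this for $u+t^{-1}(u_++u_-)$, for $u_+$ and for $u_-$. By the triangle inequality,
\[
 \|u\|_{\hat X_j}\le\|u+u_++t^{-2}u_-\|_{X_j}^{1/2}\,\|u+u_-+t^{-2}u_+\|_{X_j}^{1/2}
 +\frac{\|u_+\|_{X_j}+\|u_-\|_{X_j}}{t}.
\]
As $t\to\infty$ the right side tends to $\|u\|_{W_j}$, uniformly over unit vectors $u$. Thus, given $\epsilon>0$, for large $t$ we have $V^*\hat X_jV\preceq(1+\epsilon)W_j$ for all $j\in J$. Combining the inequalities for $j$ and $-j$ with \eqref{eq:sandwich} gives
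\[
 (1+\epsilon)^{-1}W_j\preceq(\hat X_V)_j\preceq(1+\epsilon)W_j .
\]
Also $V^*\hat YV=V^*YV$, because $GV=V$. Hence the points $(\hat X,\hat Y)_V$ of $\oD$ converge to $(W,V^*YV)$.
\end{proof}

\section{KYP Pencils}\label{sec:kyp}
Given $A,B,C$, it is convenient to treat the other two ingredients of \eqref{eq:kyp} as variables. Put
\begin{align*}
 K[D,Z]&=\begin{pmatrix}A^*D+DA&DB+C^*\\B^*D+C&Z\end{pmatrix},\\
 K^\vee[D,Z]&=\begin{pmatrix}AD+DA^*&B+DC^*\\B^*+CD&Z\end{pmatrix}.
\end{align*}
Both are affine in $(D,Z)$. If $D\succ0$, then
\begin{equation}\label{eq:lyap}
 K[D,Z]=\Delta T+T^*\Delta=\Delta K^\vee[D^{-1},Z]\Delta,
\end{equation}
where
\[
 \Delta=D\oplus I,\qquad T=\begin{pmatrix}A&B\\C&Z/2\end{pmatrix}.
\]
The first part of the next lemma is a classical use of \eqref{eq:transformer}.

\begin{lemma}\label{lem:mean}
Suppose $D,D'\succ0$ and $K[D,Z]\succ0$.
\begin{enumerate}[(i)]
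 \item If $K[D',Z]\succeq0$, then $K[D\gm D',Z]\succ0$.
 \item If $K[D',Z']\succ0$, then $K[D\gm D',\frac12(Z+Z')]\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lyap},
\[
 2K[D,Z]=(I+T)^*\Delta(I+T)-(I-T)^*\Delta(I-T).
\]
Hence $I+T$ is invertible. Let $S=(I-T)(I+T)^{-1}$ and $\Delta'=D'\oplus I$. In (i) we have $S^*\Delta S\preceq\theta\Delta$ for some $0<\theta<1$, and $S^*\Delta'S\preceq\Delta'$. By \eqref{eq:transformer}, $S^*(\Delta\gm\Delta')S\preceq\sqrt\theta\,(\Delta\gm\Delta')$, which gives the conclusion.

For (ii), form $\tilde K$ from the data $A\oplus A$, $\binom BB$ and $(C\ \ C)$. The quadratic form of $\tilde K[D\oplus D',Z+Z']$ at $(u,u',v)$ is that of $K[D,Z]$ at $(u,v)$ plus that of $K[D',Z']$ at $(u',v)$. So this matrix is positive definite, and so is $\tilde K[D'\oplus D,Z+Z']$. By (i),
\[
 \tilde K[(D\gm D')\oplus(D\gm D'),Z+Z']\succ0 .
\]
Now restrict to vectors with $u=u'$.
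\end{proof}

For $g$-tuples $P$ and $Q$, let $D(P,Q)$ be the result of replacing $X_j$ by $P_j$ and $X_j^{-1}$ by $Q_j$ in $D(X)$, for $1\le j\le g$.

\begin{proposition}\label{prop:easy}
For each KYP pencil $K$ the set $\{K\succ0\}$ is g-convex. It equals $\{(P\gm Q^{-1},Y):\cL(P,Q,Y)\succ0\}$, where
\[
 \cL(P,Q,Y)=K[D(P,Q),L(Y)]\oplus K^\vee[D(Q,P),L(Y)]\oplus\bigoplus_{j=1}^g(P_j\oplus Q_j).
\]
\end{proposition}

\begin{proof}
Since $D(X\gm X')=D(X)\gm D(X')$, Lemma \ref{lem:mean}(ii) shows that the open set $\{K\succ0\}$ is closed under midpoints.

If $K(X,Y)\succ0$, then $\cL(X,X^{-1},Y)\succ0$ by \eqref{eq:lyap}. Conversely, if $\cL(P,Q,Y)\succ0$, then $K[\,\cdot\,,L(Y)]$ is positive definite at both $D(P,Q)$ and $D(Q^{-1},P^{-1})$. The geometric mean of these two matrices is $D(P\gm Q^{-1})$, so Lemma \ref{lem:mean}(i) applies.
\end{proof}

Although geometric compression is nonlinear, singularity of a KYP pencil at a compression can be traced back to the original point.

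\begin{lemma}\label{lem:kernel}
Let $K$ be a KYP pencil of size $\sigma$, let $\omega\in\bM(N)$, and let $V$ be the inclusion of $M\subset\F^N$. If $K(\omega)\succeq0$ and $K(\omega_V)\not\succ0$, then the kernel of $K(\omega)$ contains a nonzero vector of $\F^\sigma\otimes M$.
\end{lemma}

\begin{proof}
Write $\omega=(X,Y)$, $D=D(X)$ and $Z=L(V^*YV)$. If there is no such vector, then $K[V^*DV,Z]=V^*K(\omega)V\succ0$. Compressing $K^\vee[D^{-1},L(Y)]\succeq0$ and using \eqref{eq:lyap} gives $K[(V^*D^{-1}V)^{-1},Z]\succeq0$. Lemma \ref{lem:mean}(i) now yields $K(\omega_V)\succ0$, a contradiction.
\end{proof}

The last lemma of this section is a maximum principle.

\begin{lemma}\label{lem:split}
Suppose a KYP pencil $K$ is positive semidefinite on a g-convex domain $\cD$. Then there are subspaces $E_j\subset\F^{m_j}$ such that the compression $K'$ of $K$ to
\[
 E=\Big(\bigoplus_{j\in J}E_j\otimes\F^k\Big)\oplus E_0
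\]
is a KYP pencil, $K'\succ0$ on $\cD$, and $K=K'\oplus0$ on $\bM$.
\end{lemma}

\begin{proof}
Fix $(X,Y)\in\cD(n)$. Define $\Delta$ and $T$ as in \eqref{eq:lyap} with $D=D(X)$ and $Z=L(Y)$, and let $S=\Delta^{1/2}T\Delta^{-1/2}$. Given $H_1,\dots,H_g\in\bS_{kn}$, put $H_{-j}=-H_j$ and $H=(\bigoplus_{j\in J}I_{m_j}\otimes H_j)\oplus0$. Evaluating $K$ along $X_j^{1/2}e^{tH_j}X_j^{1/2}$ and conjugating by $\Delta^{-1/2}$ shows that
\[
 R(t)=e^{tH}S+S^*e^{tH}\succeq0
\]
for small $|t|$.

Let $\cN=\ker R(0)$ and $v\in\cN$. For any $u$, the nonnegative function $\langle R(t)(v+tu),v+tu\rangle$ vanishes at $t=0$. Its coefficient of $t^2$ is therefore nonnegative:
\[
 \varphi(u)=\alpha+2\re\langle R'(0)v,u\rangle+\langle R(0)u,u\rangle\ge0,\qquad \alpha=\re\langle H^2Sv,v\rangle .
\]
With $\beta=\re\langle SHv,Hv\rangle$,
\[
 \re\langle R'(0)v,Hv\rangle=\alpha+\beta,\qquad\langle R(0)Hv,Hv\rangle=2\beta .
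\]
Thus $\varphi(0)=\alpha$ and $\varphi(-Hv)=-\alpha$, so $\alpha=0$. Then $\varphi$ has a minimum at $0$, which forces $R'(0)v=0$. It follows that $\beta=0$, and so $Hv\in\cN$. Since $S^*=-S$ on $\cN$, the equation $R'(0)v=0$ reads $HSv=SHv$.

The operators that leave $\cN$ invariant and commute with $S$ on $\cN$ form a unital algebra, which we have shown contains every $H$. Taking one $H_j$ equal to $I$ and the others zero, we see that it contains the projections $\frac12(H^2\pm H)$ onto the summands indexed by $\pm j$. Hence it contains
\[
 \cB=\Big\{\Big(\bigoplus_{j\in J}I_{m_j}\otimes F_j\Big)\oplus cI:\ F_j\in\F^{kn\times kn},\ c\in\F\Big\}.
\]
Since $\Delta^{\pm1/2}\in\cB$, we get $\ker K(X,Y)=\cN$, and $T=S=-T^*$ on $\cN$. For any $X'$ the matrix $\Delta'=D(X')\oplus I$ lies in $\cB$, so $K(X',Y)=\Delta'T+T^*\Delta'$ vanishes on $\cN$. The affine function $Y'\mapsto K(X,Y')$ is positive semidefinite near $Y$, so all its values vanish on $\cN$ too. Therefore
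\[
 K(X',Y')=K(X',Y)+K(X,Y')-K(X,Y)
\]
vanishes on $\cN$ for every $(X',Y')\in\bM(n)$.

In particular, $K$ has the same kernel at all points of $\cD(n)$. Choose $o\in\cD(1)$. Evaluation at $o\otimes I_n$ shows that this kernel is $(\ker K(o))\otimes\F^n$. The space $E=(\ker K(o))^\perp$ is invariant under the algebra $\cB$ for $n=1$, and so has the stated form. Compression to such a subspace preserves the form \eqref{eq:kyp}.
\end{proof}

\section{Separation}\label{sec:sep}
The set $\cD$ is not convex, but the KYP pencils with fixed multiplicities form a vector space. The separation will take place in the dual of that space. The way in which a subquotient arises from duality is modeled on the dilation theory of Sarason and Arveson \cite{Sa,Ar}.

Let $\cD$ be a g-convex domain and fix $n$. Put $k_0=1$, $X_0=I$, and $k_j=k$ for $j\in J$. Let $\cV$ be the real vector space of KYP pencils with multiplicities $m_j=k_jn$, regarded as functions on $\bM$. These pencils have size $(1+2gk^2)n$.

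Identify $\F^{m_j}$ with $\F^{k_j}\otimes\F^n$, with standard basis $(e_a)$. For $\omega\in\bM(N)$, each vector on which $K(\omega)$ acts has the form
\begin{equation}\label{eq:zeta}
 \zeta=\bigoplus_{j\in J\cup\{0\}}\ \sum_ae_a\otimes V_je_a,\qquad V_j:\F^{k_j}\otimes\F^n\to\F^{k_j}\otimes\F^N .
\end{equation}
When $N=n$, let $\xi$ be the vector for which every $V_j$ is the identity. Define $\mu(\omega,\zeta)\in\cV^*$ by $K\mapsto\langle K(\omega)\zeta,\zeta\rangle$, and let
\[
 \cC=\{\mu(\omega,\zeta):\omega\in\cD,\ \zeta\text{ arbitrary}\}.
\]
Since $\cD$ is closed under direct sums, $\cC$ is a convex cone.

\begin{lemma}\label{lem:moment}
If $\tau\in\bM(n)$ and $\mu(\tau,\xi)\in\cC$, then $\tau\in\oD(n)$.
\end{lemma}

\begin{proof}
Write $\tau=(W,U)$ and $\mu(\tau,\xi)=\mu(\omega,\zeta)$, with $\omega=(X,Y)\in\cD(N)$ and $\zeta$ as in \eqref{eq:zeta}. For every constant matrix $T$, the pencil $\Delta T+T^*\Delta$ with $\Delta=D(X)\oplus I$ lies in $\cV$. Let the only nonzero block of $T$ be $s\otimes t$ in position $(i,j)$, where $s$ is $m_i\times m_j$ and $t$ is $k_i\times k_j$. The value of $\mu(\omega,\zeta)$ on this pencil is
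\[
 2\re\sum_{a,b}s_{ab}\,(V_i^*X_i\,t\,V_j)_{ab}.
\]
As $s$ is arbitrary,
\begin{equation}\label{eq:moment}
 V_i^*X_i\,t\,V_j=W_i\,t\qquad\text{for all }i,j\in J\cup\{0\}\text{ and }t\in\F^{k_i\times k_j}.
\end{equation}
In particular $V=V_0$ is an isometry. Use it to identify $\F^n$ with its range $M$.

Next take $A,B,C$ and $L_0$ to be zero, and let $L_{i,ab}$ be the entrywise conjugate of $(V^*Y_iV-U_i)_{ab}$. On this pencil the two functionals differ by $\sum_i\tr((V^*Y_iV-U_i)^2)$. Hence $U=V^*YV$.

Let $M_+\subset\F^N$ be spanned by the ranges of the maps $tV_j-Vt$, for $j\in J$ and rows $t\in\F^{1\times k}$. For a column $e\in\F^{k_i}$, equation \eqref{eq:moment} gives
\[
 V_i^*X_i\,e\,(tV_j-Vt)=W_i\,et-W_i\,et=0 .
\]
So the range of $X_iV_i$ is orthogonal to $\F^{k_i}\otimes M_+$. For $i=0$ this says $M\perp M_+$. Let $M_-=(M_+\oplus M)^\perp$.

Now let $j\in J$ and $u,u'\in\F^k\otimes M$. By the definition of $M_+$, we have $V_ju=u+u_+$ with $u_+\in\F^k\otimes M_+$, and likewise for $u'$. Since $X_jV_ju$ is orthogonal to $\F^k\otimes M_+$,
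\[
 \langle X_jV_ju,u'\rangle=\langle X_jV_ju,V_ju'\rangle=\langle W_ju,u'\rangle .
\]
Thus $X_j(u+u_+)-W_ju\in\F^k\otimes M_-$, and Proposition \ref{prop:subquotient} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
The converse statement is part of Proposition \ref{prop:easy}.

Suppose $\cD$ is open. If $\mu(\tau,\xi)$ were an interior point of $\cC$, then Lemma \ref{lem:moment} would put a neighborhood of $\tau$ in $\oD(n)$, and hence put $\tau$ in $\cD(n)$. So it is not an interior point, and there is a nonzero $K\in\cV$ which is nonnegative on $\cC$ and nonpositive at $\mu(\tau,\xi)$. That is,
\[
 K\succeq0\ \text{ on }\cD,\qquad\langle K(\tau)\xi,\xi\rangle\le0 .
\]
Write $K=K'\oplus0$ as in Lemma \ref{lem:split}, and let $\xi'$ be the projection of $\xi$ onto $E\otimes\F^n$. The form of $\xi$ gives $\|\xi'\|^2=\sum_j\dim E_j$, which is positive because $K\neq0$. Since $\langle K'(\tau)\xi',\xi'\rangle\le0$, the pencil $K'$ is as required.

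Suppose now that $\cD$ is closed. Let $\cD^\epsilon$ consist of those $(X,Y)$ for which some $(X',Y')\in\cD$ satisfies
\[
 e^{-\epsilon}X_j'\prec X_j\prec e^\epsilon X_j',\qquad\|Y_i-Y_i'\|<\epsilon
\]
for all $i$ and $j$. This set is open, and it is closed under direct sums and unitary conjugation. It is closed under midpoints by \eqref{eq:transformer}. The map $X\mapsto X_V$ is monotone and homogeneous, so by Lemma \ref{lem:comp} the set $\cD^\epsilon$ is closed under geometric compressions, and in particular under passage to direct summands. Thus $\cD^\epsilon$ is a g-convex domain containing $\cD$. For small $\epsilon$ it omits $\tau$, and the open case applies.
\end{proof}

\section{Direct Sums and the Boundary}\label{sec:sums}
To prove Theorem \ref{thm:main} we must show that finitely many separating pencils suffice. We follow the strategy of \cite{HM}, which cuts boundary points down to bounded size and uses direct sums to choose generic ones. Geometric compressions take the place of ordinary ones.

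Assume $\cD=\cD_p$ is g-convex. It is open, and is evidently closed under direct sums and unitary conjugation. If $\omega\oplus\omega'\in\cD$, then the geodesic from $o\otimes I$ to $\omega\oplus\omega'$ lies in $\cD$ and is a direct sum of two geodesics. The matrix $p$ is invertible along both, so $\omega,\omega'\in\cD$. Thus $\cD$ is a g-convex domain. Moreover $p$ is singular on its boundary.

Let $\cP_d$ be the space of $1\times\delta$ rows of free polynomials of degree at most $d$, so that $\dim\cP_d=\nu$. Let
\[
 \cS_0=\{(\omega,v):\omega\in\oD,\ v\ne0,\ p(\omega)v=0\}.
\]
This set is closed under direct sums.

\begin{lemma}\label{lem:generic}
Suppose $\cS\subset\cS_0$ is nonempty and closed under direct sums. Then there are a KYP pencil $K$ of size at most $(1+2gk^2)\nu$ and a matrix $\mathbf q$ with rows in $\cP_d$ such that
\begin{enumerate}[(i)]
 \item $K\succ0$ on $\cD$;
 \item $K(\omega)\mathbf q(\omega)v=0$ for every $(\omega,v)\in\cS$;
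 \item $\mathbf q(\omega)v\ne0$ for some $(\omega,v)\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(\omega,v)\in\cS$ for which the annihilator $\{q\in\cP_{d+1}:q(\omega)v=0\}$ has the least dimension. The annihilator of a direct sum is the intersection of the annihilators. Hence any $q\in\cP_{d+1}$ that annihilates $(\omega,v)$ annihilates every member of $\cS$.

Let $V$ be the inclusion of $M=\{q(\omega)v:q\in\cP_d\}$, a nonzero space of dimension at most $\nu$. Lemma \ref{lem:words}, applied to the $\delta$ components of $v$, gives $p(\omega_V)v=0$. Thus $\omega_V\notin\cD$. By Theorem \ref{thm:sep} there is a $K$ of the stated size which satisfies (i) and $K(\omega_V)\not\succ0$. By continuity $K(\omega)\succeq0$.

Lemma \ref{lem:kernel} now provides a nonzero kernel vector of $K(\omega)$ whose components lie in $M$. It has the form $\mathbf q(\omega)v$, which gives (iii). The rows of $K\mathbf q$ lie in $\cP_{d+1}$ and annihilate $(\omega,v)$, which gives (ii).
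\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:easy}, it only remains to construct $K$ when $\cD=\cD_p$ is g-convex. If $\cS_0$ is empty, then $\cD=\bM$ and we take $K=1$.

Otherwise, as long as $\cS_{i-1}$ is nonempty, apply Lemma \ref{lem:generic} to it to obtain $K_i$ and $\mathbf q_i$, and let
\[
 \cS_i=\{(\omega,v)\in\cS_{i-1}:\mathbf q_i(\omega)v=0\}.
\]
This set is again closed under direct sums, and $K_i(\omega)$ is singular whenever $(\omega,v)\in\cS_{i-1}\setminus\cS_i$. By (iii), the subspace of $\cP_d$ annihilating $\cS_i$ is strictly larger than the one annihilating $\cS_{i-1}$. The constant rows cannot all annihilate a pair with $v\ne0$. Hence $\cS_r$ is empty for some $r\le\nu$.

After a permutation of coordinates, $K=K_1\oplus\dots\oplus K_r$ is a KYP pencil of size at most $(1+2gk^2)\nu^2$. It is positive definite on $\cD$ and singular on the boundary of $\cD$. So each $\cD(n)$ is a nonempty, open and relatively closed subset of $\{\omega\in\bM(n):K(\omega)\succ0\}$. The latter set is connected by Proposition \ref{prop:easy}, and therefore the two are equal.
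\end{proof}

\section{Convex and Quasi-Convex Functions}\label{sec:fun}
In this section $k=1$. We begin by applying the separation theorem to an epigraph.

\begin{lemma}\label{lem:support}
Let $f$ be a g-convex free function on a g-convex domain $\cD$, and let $\omega\in\cD(N)$. Let $V$ be the inclusion of $M\subset\F^N$, and suppose $v\in M$ is a unit vector with $f(\omega_V)v=f(\omega)v$. Then there are a butterfly $b\preceq f$ on $\cD$, written as in \eqref{eq:butterfly}, and a vector $\zeta_1$ with components in $M$, such that
\begin{equation}\label{eq:support}
 K_1(\omega)\zeta_1+\Lambda(\omega)v=0,\qquad\Lambda(\omega)^*\zeta_1+(f-\ell)(\omega)v=0 .
\end{equation}
In particular $b(\omega)v=f(\omega)v$.
\end{lemma}

\begin{proof}
The set $\cE=\{(\omega',Z'):\omega'\in\cD,\ Z'\succ f(\omega')\}$ is a g-convex domain with $h+1$ self-adjoint variables. Let $Z=f(\omega)+I-vv^*$. Then $(\omega,Z)\in\overline\cE$, whereas $(\omega,Z)_V\notin\cE$. By Theorem \ref{thm:sep} and Lemma \ref{lem:kernel}, there is a KYP pencil
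\[
 \hat K(x,y,z)=K(x,y)+(0\oplus Rz)
\]
which is positive definite on $\cE$, and a nonzero $\zeta\in\ker\hat K(\omega,Z)$ with components in $M$. Letting $z\to+\infty$ shows that $R\succeq0$.

Thus $\hat K(\omega,Z)$ is the sum of the positive semidefinite matrices $\hat K(\omega,f(\omega))$ and $0\oplus(R\otimes(I-vv^*))$, and both annihilate $\zeta$. If $\zeta_0$ is the part of $\zeta$ in $\F^{m_0}\otimes M$, it follows that $R^{1/2}\zeta_0=r\otimes v$ for some vector $r$ in the range of $R^{1/2}$. Here $r\ne0$, since $\hat K(\omega,f(\omega)+I)\succ0$. Scale $\zeta$ so that $\|r\|=1$, and choose $e$ with $R^{1/2}e=r$.

Let $F$ be the matrix whose columns are a basis of $\ker R$ followed by $e$. Then $F$ is injective and $F^*RF=0\oplus1$. Since $\zeta_0-e\otimes v\in\ker R\otimes M$, we can write $\zeta=(I\oplus F)\binom{\zeta_1}{v}$, where $\zeta_1$ has components in $M$. The KYP pencil
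\[
 (I\oplus F)^*\hat K(I\oplus F)=\begin{pmatrix}K_1&\Lambda\\ \Lambda^*&z-\ell\end{pmatrix}
\]
is positive definite on $\cE$. Hence $K_1\succ0$ and $b\preceq f$ on $\cD$. Finally, \eqref{eq:support} follows from $\hat K(\omega,f(\omega))\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
For a butterfly $b$ and $\omega\in\cD$, the inequality $Z\succ b(\omega)$ is a KYP inequality in $(\omega,Z)$. By Proposition \ref{prop:easy}, butterflies are g-convex. So is any function which at each point agrees with a butterfly lying below it.

Conversely, let $f$ be g-convex and let finitely many points $\omega_i\in\cD(n_i)$ be given. Let $\omega$ be the direct sum of $n_i$ copies of each $\omega_i$, and let $v$ be the normalized direct sum of the standard basis vectors of the spaces $\F^{n_i}$. Lemma \ref{lem:support} with $V=I$ gives a butterfly $b\preceq f$ with $b(\omega_i)=f(\omega_i)$ for all $i$.

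To prove (i), fix $\omega_0\in\cD(n)$. Choose an open neighborhood $\cO\subset\cD(n)$ of $\omega_0$ and a constant $c$ such that $f\prec cI$ on $\cO$. Put
\[
 \Gamma=\{(X,X^{-1},Y):(X,Y)\in\cO\},\qquad\iota(P,Q,Y)=(Q^{-1},P^{-1},Y).
\]
Let $\Omega\subset\bS_n^{2g+h}$ be the convex hull of $\co\Gamma\cup\iota(\co\Gamma)$, where $\co$ denotes the ordinary convex hull.

We claim that the point $z_0\in\Gamma$ corresponding to $\omega_0$ is interior to $\Omega$. If not, some nonzero linear functional $\lambda$ is nonnegative on $\Omega-z_0$. It vanishes on the tangent space of $\Gamma$ at $z_0$, which is the fixed space of the linear involution $\iota'=d\iota(z_0)$. Let $u\in\Gamma-z_0$. Then $\lambda(u)\ge0$, and differentiating along $\iota(z_0+tu)$ gives $\lambda(\iota'u)\ge0$. Since $\lambda(u+\iota'u)=0$, we get $\lambda(u)=0$. Thus $\lambda(X,X^{-1},Y)$ is constant on $\cO$, and by analyticity on $\bM(n)$. Scaling the variables one at a time shows that $\lambda=0$. This contradiction proves the claim.

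Let $b\preceq f$ be a butterfly with pencil $K$. The affine function
\[
 \Theta(P,Q,Y)=K[D(P,Q),L(Y)]+(0\oplus cI_n)
\]
is positive definite on $\Gamma$, and hence on $\co\Gamma$. By \eqref{eq:lyap}, $\Theta\circ\iota$ is pointwise congruent to an affine function. As $\iota$ fixes $\Gamma$, this function too is positive definite on $\co\Gamma$. So $\Theta\succ0$ on $\Omega$, and the complexification of $\Theta$ has positive definite real part on the tube over the interior of $\Omega$. The same is true of its Schur complement. That Schur complement is holomorphic on the tube and agrees with $cI-b$ on $\Gamma$ near $z_0$.

The tube does not depend on $b$. Choose butterflies $b_i\preceq f$ which agree with $f$ at $\omega_0$ and at the first $i$ terms of a dense sequence in $\cO$. The corresponding holomorphic functions have positive real part and a common value at $z_0$. Hence a subsequence converges locally uniformly to a holomorphic function $\Phi$. By continuity, $f(X,Y)=cI-\Phi(X,X^{-1},Y)$ near $\omega_0$, which proves (i).

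To prove (ii), write $f=c\,p^{-1}e$ with $p$ of degree at most $d$, and let $r=p^{-1}e$. Let $\cW$ be the space of functions on $\cD$ spanned by $1$ and the products $wr_a$, where $w$ is a word of length at most $d$ and $r_a$ is an entry of $r$. Then $f\in\cW$. Let $\cW'$ be spanned by $\cW$ and its left multiples by letters. As in the proof of Lemma \ref{lem:generic}, there are an $\omega\in\cD$ and a unit vector $v$ such that $q\mapsto q(\omega)v$ is injective on the finite dimensional space $\cW'$.

Let $V$ be the inclusion of $M=\{q(\omega)v:q\in\cW\}$. By Lemma \ref{lem:words}, $p(\omega_V)r(\omega)v=e\otimes v$. Since $\omega_V\in\cD$, the matrix $p(\omega_V)$ is invertible, and so $f(\omega_V)v=f(\omega)v$. Apply Lemma \ref{lem:support}, and write $\zeta_1=\mathbf q(\omega)v$ with the entries of $\mathbf q$ in $\cW$. The entries of $K_1\mathbf q+\Lambda$ and of $\Lambda^*\mathbf q+f-\ell$ lie in $\cW'$. By \eqref{eq:support} they vanish identically on $\cD$. Eliminating $\mathbf q$ gives $f=b$.
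\end{proof}

\begin{lemma}\label{lem:entire}
A g-convex free function $f$ on all of $\bM$ has the form \eqref{eq:quad}.
\end{lemma}

\begin{proof}
First suppose $f$ is a butterfly. Then $A^*D(x)+D(x)A\succ0$ for all $x\in(0,\infty)^g$. After congruence by $D(x)^{-1/2}$, this matrix has the constant diagonal blocks $S_j=A_{jj}+A_{jj}^*\succ0$ and the off-diagonal blocks
\[
 \sqrt{x_i/x_j}\,A_{ij}+\sqrt{x_j/x_i}\,A_{ji}^* .
\]
These must stay bounded, while $x_i/x_j$ takes every positive value. So $A_{ij}=0$ for $i\ne j$. The Schur complement of $A^*D+DA$ in $K$ is therefore
\[
 L(y)-\sum_{j\in J}(B_jx_j+C_j^*)^*S_j^{-1}x_j^{-1}(B_jx_j+C_j^*)=L'(y)-\sum_{j\in J}\Phi_jx_j,
\]
where $L'$ is affine and the constant matrices $\Phi_j$ are positive semidefinite.

With its last row and column deleted, this matrix is positive definite everywhere. On that block, then, $L'$ is a positive definite constant and each $\Phi_j$ vanishes. Since $\Phi_j\succeq0$, only its last diagonal entry $\alpha_j\ge0$ can be nonzero. A second Schur complement gives \eqref{eq:quad}.

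For general $f$, note that the functions \eqref{eq:quad} lie in a finite dimensional space. They are therefore determined by their values on some fixed finite subset of $\bM$. By Theorem \ref{thm:fun}, one of them agrees with $f$ on this subset and at any one further point. It cannot depend on the further point, so it equals $f$.
\end{proof}

The passage from quasi-convexity to convexity is a free form of a phenomenon studied by Debreu and Koopmans \cite{DK}: quasi-convexity of a sum of functions of separate variables forces convexity of summands.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
If $f\preceq0$, then each of the sets in question is all of $\bM(n)$. A function of the form \eqref{eq:quad} is g-convex by the arithmetic-geometric mean inequality, and hence is quasi-convex.

Conversely, let $f$ be quasi-convex and let $\tau$ be the midpoint of $\omega,\omega'\in\bM(n)$. We claim that, for every vector $v$,
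\begin{equation}\label{eq:max}
 \langle f(\tau)v,v\rangle\le\max\{0,\ \langle f(\omega)v,v\rangle,\ \langle f(\omega')v,v\rangle\}.
\end{equation}
Assume $\|v\|=1$ and let $c$ exceed the right side. For large $t$, the positive definite matrix $R=cvv^*+t(I-vv^*)$ satisfies $f(\omega)\prec R$ and $f(\omega')\prec R$. Hence $f(\tau)\prec R$, and \eqref{eq:max} follows.

If $f\preceq0$ fails, choose $\omega_0$ and $v_0$ with $\langle f(\omega_0)v_0,v_0\rangle>0$. Apply \eqref{eq:max} to the points $\omega\oplus\omega'\oplus\omega_0$ and $\omega'\oplus\omega\oplus\omega_0$, whose midpoint is $\tau\oplus\tau\oplus\omega_0$, and to the vector $v\oplus v\oplus tv_0$. The last two entries of the maximum are equal, and they are positive for large $t$. Cancelling the contribution of $\omega_0$ leaves
\[
 2\langle f(\tau)v,v\rangle\le\langle f(\omega)v,v\rangle+\langle f(\omega')v,v\rangle .
\]
Being continuous, $f$ is g-convex, and Lemma \ref{lem:entire} applies.
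\end{proof}

\end{document}
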